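# Approximation schemes for triangle scheduling and mixed-criticality scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an efficient polynomial-time approximation scheme (EPTAS) for triangle scheduling. The problem is strongly NP-hard, so this settles its approximability. The method also applies to the general model from which triangle scheduling was abstracted: non-preemptive mixed-criticality scheduling with arbitrary processing times on L criticality levels. The known ratios for this model grow linearly with L. We obtain an EPTAS for every fixed L. For unbounded L we obtain an asymptotic fully polynomial scheme, a polynomial-time (2+ε)-approximation, and a randomized quasi-polynomial approximation scheme.

## 1. Introduction

In the mixed-criticality match-up model [HTS, NSH], each of n jobs has a criticality $\chi_i$ and processing times $0<p_i^1\le\dots\le p_i^{\chi_i}=:P_i$. A *schedule* assigns start times $s_i\ge0$ so that no two jobs overlap on a common level:
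$$s_j-s_i\ \ge\ p_i^{\min(\chi_i,\chi_j)}\qquad\text{whenever } i\ne j,\ s_i\le s_j .$$
The goal is to minimize the makespan $\max_j(s_j+P_j)$. Write OPT for the optimum, L for the number of distinct criticalities, and $|I|$ for the input size. *Triangle scheduling* [D+] is the case $\chi_i=P_i$, $p_i^l=l$, where the constraint reads $|s_i-s_j|\ge\min(P_i,P_j)$.

**Previous results.** Dürr et al. [D+] proved triangle scheduling strongly NP-hard. They gave a quasi-polynomial approximation scheme and showed that their Greedy algorithm has ratio between 1.05 and 1.5. Balogh et al. [B+] raised the lower bound for Greedy to about 1.27. I also recall a $2\ln2\approx1.39$ approximation from members of that group, but cannot give a reference. To my knowledge, no polynomial-time approximation scheme (PTAS) was known.

For the general model, Novák, Šůcha and Hanzálek [NSH] gave an L-approximation. The scheme of Hsieh et al. [H+] yields a PTAS for two levels, and hence ratio $\lceil L/2\rceil+\varepsilon$ by scheduling the levels in pairs. I know of no earlier approximation scheme for three levels, and of no ratio independent of L.

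**New results.**

**Theorem 1.** A schedule of makespan at most $(1+\varepsilon)\mathrm{OPT}$ can be computed deterministically

- for triangle scheduling, in time $2^{\mathrm{poly}(1/\varepsilon)}\,\mathrm{poly}(|I|)$;
- for arbitrary instances with L levels, in time $2^{L\cdot\mathrm{poly}(1/\varepsilon)}\,\mathrm{poly}(|I|)$.

In particular, there is a PTAS whenever $L=O(\log n)$. Strong NP-hardness excludes a fully polynomial scheme for triangles unless P = NP.

**Theorem 2.** For arbitrary instances, with no bound on L, one can compute a schedule of makespan at most

- **(a)** $(1+\varepsilon)\mathrm{OPT}+\mathrm{poly}(1/\varepsilon)\max_jP_j$, deterministically in time $\mathrm{poly}(|I|,1/\varepsilon)$;
- **(b)** $(2+\varepsilon)\mathrm{OPT}$, deterministically in polynomial time for each fixed ε;
- **(c)** $(1+\varepsilon)\mathrm{OPT}$ with probability at least 1/2, in quasi-polynomial time for each fixed ε.

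A PTAS for unbounded L remains open, as does the exact ratio of Greedy. The exponents below are large and have not been optimized.

**Method.** We view a schedule as a forest of nested blocks and round a configuration LP in which every job is both an item and a bin. There are two main obstacles.

First, the forest can have depth n, so widths cannot be rounded up at each level. We use unbiased rounding instead, which makes the errors along a chain form a martingale. The precision improves geometrically at smaller scales, so the losses are summable.

Second, independent rounding can overload a width class at a few of the many levels, which would cost a factor depending on n. We set aside the jobs that meet such an overload and round them by total unimodularity.

We also use several standard ideas: configuration LPs and linear grouping [FL], bit-by-bit rounding [LSV], derandomization by a potential [R], and shifting [HM].

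## 2. Nestings

Number the jobs by nonincreasing criticality and put $p_i(j)=p_i^{\min(\chi_i,\chi_j)}$. Then $p_i(j)$ is nonincreasing in j and equals $P_i$ for $j\le i$.

Throughout, $1/\varepsilon$ is a sufficiently large integer and $O(\cdot)$ hides absolute constants. It suffices to prove the theorems with $O(\varepsilon)$ in place of ε.

Round all processing times up to multiples of $u=\varepsilon\max_jP_j/n$. Delaying the r-th job of an optimal schedule by $(r-1)u$ shows that OPT grows by at most $\varepsilon\,\mathrm{OPT}$. Triangle instances keep the form $p_i(j)=\min(P_i,P_j)$. Taking u as the unit, all data are integers and $\mathrm{OPT}\le n^2/\varepsilon$. Rounding start times down preserves feasibility, so schedules may be taken integral.

Fix an integer T with $\mathrm{OPT}\le T\le\mathrm{poly}(n/\varepsilon)$ and put
$$\rho(w)=(w/T)^{1/100}.$$
When an algorithm "guesses" a value, such as T, it tries all possibilities and returns the best feasible schedule found.

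A **nesting** is a rooted forest on the jobs, together with a *block* $[s_j,s_j+w_j)$ of *width* $w_j\ge P_j$ for each job, such that:

- blocks of distinct roots are disjoint, as are blocks of siblings;
- if c is a child of j, then $c>j$, the block of c lies in that of j, and the *offset* $s_c-s_j$ is at least $p_j(c)$.

The start times of a nesting form a schedule. Jobs with disjoint blocks do not conflict. If i lies in the subtree of a child c of j, then $s_i-s_j\ge p_j(c)\ge p_j(i)$.

Conversely, every schedule gives a nesting. Going from right to left, let the block of j be the shortest interval containing $[s_j,s_j+P_j)$ and the blocks of all other jobs that start there. Such a job i has $p_j(i)<P_j$, so $i>j$. By induction, every other job starting in the block of j has a larger index, and its block is contained in that of j. The resulting nesting is *tight*: all children of j start before $s_j+P_j$, and the block of j ends either at $s_j+P_j$ or with its last child.

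Call an integral nesting **normal** if every job satisfies
$$P_j\ \ge\ \tfrac14\,\varepsilon^2\rho(w_j)^2\,w_j .$$

**Lemma 3.** Let $w\le2T$ be an integer. If a set of jobs has a schedule in $[0,w]$, then it has a normal nesting in $[0,F(w)]$, where $F(w)=(1+200\varepsilon\rho(w))\,w\le(1+400\varepsilon)w$.

*Proof.* We use induction on w. Put $\gamma=\varepsilon\rho(w)$ and take a tight integral nesting. The jobs of width greater than $(1-\gamma)w$ form a possibly empty chain $j_1,\dots,j_r$, each the parent of the next.

Call a chain job *tiny* if $P_j\le\gamma^2w$. By tightness, its block consists of a *shell* of length less than $\gamma^2w$, followed by the block of its last child. For $j_i$ with $i<r$, that child is $j_{i+1}$.

Cut out all shells with their contents, and close the gaps. Concatenate the shells in order, append $\lfloor\gamma^2w\rfloor$ empty space, and let each tiny job's block extend to the end. This is a nesting of length at most $2\gamma w$. Place it in front of everything else.

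Call this new nesting a *piece*. Also call each maximal non-chain block outside the shells a piece. Every piece has length at most $(1-\gamma)w$, and their total length is at most $(1+\gamma^2)w$. By induction, replace each piece of length ℓ by a normal nesting occupying length $\lfloor F(\ell)\rfloor$. The total length is then at most
$$w+\gamma^2w+200\gamma(1-\gamma)^{1/100}(1+\gamma^2)w\ \le\ F(w),$$
because $(1-\gamma)^{1/100}(1+\gamma^2)\le1-\gamma/200$. If the chain is empty, we are done.

Otherwise, let J be the interval that has come from the block of $j_r$. Extend J by empty space, inside all remaining chain blocks, until the total length is $\lfloor F(w)\rfloor$. Pieces have at most doubled, so the length outside J is at most $6\gamma w$. Hence $|J|\ge w$.

Each remaining chain job now has width in $[w,2w]$ and has $P_j>\gamma^2w$, so it satisfies the normality condition. Each of its new children lies in the place of an old child of no larger index. Offsets have not decreased, since pieces have only grown and $|J|\ge w$. The result is therefore a normal nesting. ∎

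## 3. Packing into short hosts

A **host** is an interval $[0,\ell)$ of integer length with a nonincreasing *profile* $h:\{1,\dots,n\}\to\mathbb Z_{\ge0}\cup\{\infty\}$. It is *free* if $h\equiv0$.

A **packing** distributes the jobs among the hosts and gives a schedule in each host with $h(j)\le s_j$ and $s_j+P_j\le\ell$. A packing with *overhead* X may lengthen hosts and add free hosts, with total added length X.

The following proposition is the core of the paper.

**Proposition 4.** Suppose a set of jobs has a packing into hosts of total length at most $2T$, each of length at most $\varepsilon^{100}T/2$.

1. A packing with overhead $O(\varepsilon T)$ can be found deterministically in time $\mathrm{poly}(n,T)$.
2. Suppose each host has length at most $\varepsilon^{100}T/(2\log^2(nT))$. Keep each job and each host independently with the same probability π. With probability at least $1-\varepsilon$, the kept jobs have a packing into the kept hosts with overhead $O(\varepsilon T)$.

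The proof occupies Sections 3 and 4. We first lengthen each host from ℓ to $\lfloor(1+400\varepsilon)\ell\rfloor$. Hosts now have length at most $\varepsilon^{100}T$ and total length at most $4T$.

### 3.1 Scales and labels

The *scale* of an integer $1\le w\le\varepsilon^{100}T$ is the power of two a with $a\le w<2a$. When the scale a is understood, write
$$m=T/a,\qquad \rho=\rho(a)=m^{-1/100}\le\varepsilon,\qquad g=a/\lceil\rho^{-3}\rceil,\qquad H=\rho^4m=\rho^{-96}.$$
The *labels* of scale a are the $O(\rho^{-3})$ multiples of g in $[0,3a]$. Labels of different scales are regarded as distinct. Summing geometric series gives
$$\sum_{\text{scales}}\rho=O(\varepsilon),\qquad \sum_{\text{labels}}aH=O(\varepsilon T).\tag{1}$$

### 3.2 Steps, options and tokens

Form a sequence of *steps*. First comes one step per host. Then, for each job in index order, come 2n *split steps* followed by the job's own step. One idle step ends the sequence.

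We identify a job with its step. All profiles, including the functions $p_j(\cdot)$, are extended to split steps by their value at the next job, and to the idle step by their value at the last job. For a step o, let $p_o$ be the profile of its host or job, and let $p_o\equiv0$ for a split.

An **option** for step o has an integer width w and integer cuts $0\le x_1<\dots<x_r<w$, where $r\ge0$ and $x_{i+1}\ge(1+\varepsilon)x_i$ for $i<r$. Its *slots* are $[x_1,x_2),\dots,[x_r,w)$. The slot at offset x is *released* at the first non-host step $t>o$ with $p_o(t)\le(1+\varepsilon)x$. We require that such a step exist.

The width is restricted as follows.

- For a host, w is its length.
- For a job j, we require $P_j\le w\le\varepsilon^{100}T$ and $P_j\ge\rho(w)^4w/4$.
- For a split, $w\le\varepsilon^{100}T$. A split may also do nothing.

Every slot except the last is at least ε times as long as its offset. So an option has $O(1/\varepsilon)$ slots of any one scale.

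A job or split option whose width has scale a also specifies an *input label* k of scale a, with $|k-w|\le\rho a$. It has at most one slot of length at least a, called its *main* slot. All other slots, and all slots of hosts, are *minor*.

If there is a main slot, the option's **wear** δ is w minus the length of that slot, and its **closing step** e is the release step of that slot. Otherwise $\delta=w$ and $e=o+1$. In both cases the minor slots have total length at most δ, and
$$p_o(e)\le2\delta.\tag{2}$$

A job or split *takes* a token bearing its input label. Every slot emits a token when it is released.

- A minor slot of length ℓ emits the label $g\lfloor\ell/g\rfloor$ in the scale of ℓ.
- A main slot emits a random label $k'$ of scale a. This is one of the two multiples of g nearest to $k-\delta$, chosen so that $\mathbb E k'=k-\delta$.

Writing $\xi=k'-(k-\delta)$, we have, conditionally on the option,
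$$\mathbb E\xi=0,\qquad \mathbb E\xi^2\le g\delta,\qquad \Pr[k'\ne k]\le\delta/g.\tag{3}$$

### 3.3 The linear program

The variables are a probability distribution on the options of each step and, for each label k, an amount $y_k\ge0$ of bought tokens. We minimize $Y=\sum_k a\,y_k$, where a is the scale of k, subject to three families of constraints.

- **(L1)** For all k and t, the expected number of k-tokens taken up to step t is at most $y_k$ plus the expected number released up to step t.
- **(L2)** For every scale a, the expected number of minor slots of scale a is at most $9T/a$, and the expected total wear of options of scale a is at most $9T$.
- **(L3)** For all t, $\ \sum_{\text{jobs }j}P_j\Pr[j\le t<e_j]\le9T$.

Once the width, input label and main slot are fixed, the cuts form a path in an acyclic graph on the offsets. All coefficients are additive along that path. The LP therefore has a flow formulation of polynomial size, and path decomposition gives an optimal solution with polynomial support.

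**Lemma 5.** The LP has a feasible solution with $Y=O(\varepsilon T)$.

*Proof.* Take a packing into the original hosts and a tight nesting in each. Apply Lemma 3 to every root block. The result fits in the lengthened hosts, and no root offset decreases. Since $\rho(w_j)\le\varepsilon$, normality makes every block width admissible.

*Cuts.* Consider a job with its children, or a host with its roots, which we also call children. Let $x_1$ be the first child offset. Let $x_{i+1}$ be the first child offset exceeding $(1+\varepsilon)x_i$. A child c in the i-th slot has $p_o(c)\le(1+\varepsilon)x_i$. So this slot is released no later than the first of the 2n split steps preceding c.

Use binary splits to divide each slot into its child blocks and empty intervals. At most 2n splits are needed in total. Perform each split just before the earliest job in its interval, with outer splits before inner ones. Now every job or active split occupies exactly one slot of an earlier step, and that slot has been released.

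Call a maximal sequence of steps, each using the main slot of the previous one, a **track**. A track of scale a starts on a minor slot and has total wear less than $2a$.

*Constraints (L2) and (L3).* Minor slots of the same scale are disjoint, because if one contained another, the inner one would be main. This gives (L2).

The main slots of the jobs j with $j<t<e_j$ are also disjoint, because by step t nothing has been placed in an unreleased slot. Each has length at least $P_j/2$. Adding the possible term $j=t$ gives (L3).

*Labels.* Follow each track, letting each step take the random token emitted by its slot. If that token violates $|k-w|\le\rho a$, discard it and buy the label $g\lfloor w/g\rfloor$ instead.

At the start of a track, and after each purchase, $|k-w|\le g$. Thereafter $k-w$ is a martingale with increments ξ and total variance at most $2ga$. By Kolmogorov's inequality, another purchase occurs with probability at most
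$$\frac{2ga}{(\rho a-g)^2}=O(\rho).$$
So a track needs $O(\rho)$ purchases in expectation.

Take the marginal distributions of this process, and let $y_k$ be the expected number of purchases of label k. Then (L1) holds. There are $O(m)$ tracks of scale a, so $Y=O(\sum_a\rho T)=O(\varepsilon T)$. ∎

## 4. Rounding the linear program

We turn any feasible solution with $Y=O(\varepsilon T)$ into a packing with overhead $O(\varepsilon T)$. Probabilities refer to this solution. The *outcome* of a step is its option together with the label of its main token.

### 4.1 Truncating the closing steps

Call job j *relevant* to scale a if it has an option of scale a with positive probability. In that case $\rho^4a/4\le P_j<2a$, and so
$$\rho^2\le\rho(P_j)\le2\rho.\tag{4}$$
Put
$$\theta_j=\rho(P_j)^8,\qquad \kappa_j=\mathbb E\delta_j/\theta_j .$$
We have $\theta_j\le\rho$ for every relevant scale. So (L2) and (1) give
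$$\sum_j\theta_j\,\mathbb E\delta_j=O(\varepsilon T).\tag{5}$$

Let $e_j^-$ be the first t with $\Pr[e_j\le t]\ge\theta_j$. Let $e_j^+$ be the first t with $\Pr[e_j\le t]\ge1-\theta_j$. By (2) and the monotonicity of $p_j$,
$$p_j(e_j^-)\le2\kappa_j,\qquad p_j(e_j^+)\le4\,\mathbb E\delta_j .\tag{6}$$

We may release the main slot of j early, at any step $t>j$, by paying a *penalty* $p_j(t)$. The penalty will become extra space in front of the slot.

Whenever $e_j>e_j^+$, release the slot at $e_j^+$ and redefine $e_j$ accordingly. The LP constraints still hold. By (5) and (6), the expected total penalty is $O(\varepsilon T)$.

Call $I_j=[j,e_j^+)$ the *range* of j. We have $\Pr[e_j>t]>\theta_j$ for $t\in I_j$, and $\Pr[e_j>t]>1/2$ for $t\in[j,e_j^-)$. By (L3) and (4), among the jobs relevant to scale a, every t satisfies
$$\#\{j:t\in I_j\}=O(m\rho^{-20}),\qquad \#\{j:j\le t<e_j^-\}=O(m\rho^{-4}).\tag{7}$$

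### 4.2 Counters

Fix a label k of scale a. The number of k-tokens that step o has released by step t, minus the number it has taken, equals
$$G_o^+(t)-G_o^-(t)-B_o(t),$$
where:

- $B_o(t)$ indicates that o has input label k and $o\le t<e_o$;
- $G_o^-(t)$ indicates that o has input label k, that $e_o\le t$, and that o emits no main token labelled k;
- $G_o^+(t)$ counts the k-tokens of o released by step t, excluding a main token whose label equals the input label.

Thus B records temporary borrowing, and the nondecreasing functions $G^\pm$ record permanent changes. By (L2) and (3),
$$G_o^\pm(t)=O(1/\rho),\qquad \sum_o\mathbb EG_o^\pm(t)=O(m+T/g)=O(m\rho^{-3}).\tag{8}$$

A **counter** of scale a is a family of nonnegative nondecreasing functions $Z_o(t)$, indexed by some set of steps. Each $Z_o$ is determined by the outcome of o. We require
$$Z_o(t)=O(1/\rho),\qquad \mu(t):=\sum_o\mathbb EZ_o(t)=O(m\rho^{-20}).$$
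Its *checkpoints* are the first and last t in each level set of $\lfloor\mu(t)/H\rfloor$. There are $O(\rho^{-24})$ of them.

The algorithm will *accept* some steps and choose their outcomes. The *deviation* and *energy* of a counter are
$$X(t)=\sum_{o\text{ accepted}}\big(Z_o(t)-\mathbb EZ_o(t)\big),\qquad V=\sum_{\text{checkpoints }t}X(t)^2/H^2 .$$
While only the option of o has been chosen, $Z_o$ stands for its conditional expectation given that option. Monotonicity between checkpoints gives
$$|X(t)|\le H(1+\sqrt V)\quad\text{for all }t.\tag{9}$$

Accepting o with a random option raises V in expectation by at most $\sum_{\text{checkpoints }t}\mathbb E[Z_o(t)^2]/H^2$, whatever the earlier decisions were. Summed over all o, these bounds total
$$O\big(\rho^{-24}\cdot\rho^{-1}\cdot m\rho^{-20}/H^2\big)=O(\rho^{47}).\tag{10}$$

The *processing order* lists the jobs by nonincreasing length of range, followed by the hosts and splits. We use two kinds of counters.

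- **Supply counters.** For each label k, these are $G^+$ and $G^-$, taken over all steps.
- **Local counters of job j.** For each label k of a scale to which j is relevant, consider the jobs i that are relevant to that scale, are processed before j, and have $I_i\cap I_j\ne\emptyset$. Over these jobs take the two counters
$$\mathbf 1[i\text{ has input }k,\ i\le t]\qquad\text{and}\qquad\mathbf 1[i\text{ has input }k,\ e_i\le t].$$
Their difference is $B_i(t)$.

Each range $I_i$ in a local counter is at least as long as $I_j$, so it contains the first or last step of $I_j$. By (7), there are $O(m\rho^{-20})$ such jobs, as the definition requires.

### 4.3 First pass: choosing options

Define the potential
$$\Phi=\sum_{\substack{\text{accepted jobs}\\ \text{and splits}}}(\rho\delta+\text{penalty})\;+\sum_{\text{supply counters}}aH\,V\;+\sum_j\kappa_j\sum_{\text{local counters of }j}V,$$
where a, ρ and H refer to the scale of the option or counter. For computation, the weights may be replaced by rationals within a factor of two.

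Go through the steps in processing order. **Reject** job j if one of its local counters has $V>1$. Accept every other step, and give it the option in its support that minimizes Φ.

Each increase of Φ is at most the expected increase under a random option. We total these expected increases for each of the three sums.

- The first contributes $O(\varepsilon T)$, by (L2), (1) and Section 4.1.
- The second contributes $O(\varepsilon T)$, by (10) and (1).
- In the third, job j contributes $\kappa_j\sum_aO(\rho^{44})$, summed over its relevant scales. By (4), this is $O(\kappa_j\,\rho(P_j)^{22})=O(\theta_j\mathbb E\delta_j)$. By (5), the total is $O(\varepsilon T)$.

Hence $\Phi=O(\varepsilon T)$ at the end of the pass. The local counters of j do not change once j is reached, so
$$\sum_{j\text{ rejected}}\kappa_j\le\Phi=O(\varepsilon T).\tag{11}$$

Moreover, for every label k and every t,
$$\sum_{\text{accepted jobs }j}\big(B_j(t)-\mathbb EB_j(t)\big)\le4H+1.\tag{12}$$
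Indeed, accepting j changes this sum only if $t\in I_j$ and j is relevant to the scale of k. In that case the sum beforehand is the difference of the deviations of two local counters of j. Each is at most $2H$ in absolute value, by (9).

### 4.4 The rejected jobs

**Lemma 6.** Suppose each of at most n jobs has an interval and a probability vector $(z_{jk})_k$ on the labels. Let $d_k$ be the number of labels that occur with k in the support of some vector. In polynomial time one can choose for each j a label $k_j$ in its support so that, for all k and t,
$$\sum_{j:\ t\text{ in the interval of }j}\big(\mathbf 1[k_j=k]-z_{jk}\big)\le d_k+1 .$$

*Proof.* Any family of intervals can be signed so that the signed sum at every point lies in $\{-1,0,1\}$. To see this, round the all-$\frac12$ vector using the total unimodularity of interval matrices.

Perturb each vector within its support, by at most $1/n$ per entry, so that all entries are multiples of $2^{-b}$ for some $b=O(\log n)$. For $i=b,\dots,1$, do the following. Each vector has an even number of entries that are odd multiples of $2^{-i}$, so pair them up. For each pair of labels, sign the intervals of the jobs having that pair. Move mass $2^{-i}$ between the two entries in the direction given by the sign.

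Round i makes all entries multiples of $2^{-i+1}$. It changes the sum for $(k,t)$ by at most $d_k2^{-i}$. At the end all vectors are integral. ∎

Apply the lemma to the rejected jobs, with the intervals $[j,e_j^-)$ and the LP distributions of their input labels. By (4), $d_k=O(\rho^{-6})=O(H)$.

A rejected job j takes the label $k_j$. Its width w is that of any option in its support with this label. It has a single main slot $[0,w)$, so $\delta=0$. This slot is released at $e_j^-$ and emits the same label, so $\xi=0$. The job pays the penalty $p_j(e_j^-)$. By (6) and (11), these penalties total $O(\varepsilon T)$.

For $t\in[j,e_j^-)$ we have $z_{jk}\le\mathbb EB_j(t)+\theta_j$. By (7) and (4), the terms $\theta_j$ that occur for a given k and t sum to $O(m\rho^{-4}\rho^8)=O(H)$. At most one split is borrowing at any step. Combining these facts with (12), for all k and t,
$$\#\{k\text{-tokens borrowed at step }t\}\ \le\ \sum_o\mathbb EB_o(t)+O(H).\tag{13}$$

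### 4.5 Second pass: passing the tokens

Now go through the steps in their natural order. Each job or active split takes any available token with its input label, and buys one if none is available. As before, main tokens link the steps into tracks.

Along each track, divide the errors ξ into consecutive *segments*. A segment ends as soon as its sum S satisfies $|S|\ge\rho a$. Then
$$\text{every partial sum of the errors on a track is at most }\ \rho a+\sum_{\text{its segments}}\frac{S^2}{\rho a}.\tag{14}$$

Add the term $S^2/(\rho a)$ to Φ for every segment, including unfinished ones. At each accepted step with a main slot, choose the label $k'$ that minimizes Φ.

A random choice of $k'$ affects only one segment and the supply counters of scale a. By (3), it raises Φ in expectation by at most
$$\frac{g\delta}{\rho a}+O(\rho^{-3})\cdot O(\rho^{-24})\cdot\frac aH\cdot\frac\delta g\ =\ O(\rho\delta).$$
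The first pass ensured $\sum\rho\delta=O(\varepsilon T)$. So $\Phi=O(\varepsilon T)$ still holds at the end.

The number of k-tokens bought is the largest excess, over all t, of tokens taken over tokens released. Let $V^\pm$ be the energies of the two supply counters of k, and let $t_{\rm end}$ be the last step. By (L1), (9) and (13), the number bought is at most
$$y_k+O(H)+H(V^++V^-)+\sum_{j\text{ rejected}}\mathbb EG_j^+(t_{\rm end}).$$

Multiply by a and sum over all labels. The first three terms give $Y+O(\varepsilon T)+\Phi$. In the last term, (3) and (4) show that a rejected job contributes at most
$$\mathbb E\big[\delta_j+a\,\delta_j/g\big]=O\big(\rho(P_j)^{-3}\,\mathbb E\delta_j\big)=O(\kappa_j).$$
By (11), the scales of all bought tokens sum to $O(\varepsilon T)$.

### 4.6 Building the packing

For each bought token k, add a free host of length k and regard it as a minor slot. Since $a/2\le k\le3a$, these hosts have total length $O(\varepsilon T)$.

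Build an interval for each step, from the last step to the first. Start with its option of width w. Put into each slot the interval of the step that took its token, lengthening the slot if necessary. Insert the step's penalty as extra space at the left end. A job starts at the left end of its resulting interval.

Call the amount by which a minor slot is lengthened its *overflow*. Consider a track with widths $w_i$, wears $\delta_i$, input labels $k_i$ and errors $\xi_i$. By induction from its end, the interval of its first step has length at most
$$\max_i\Big(w_i+\sum_{l<i}\delta_l\Big)+E,$$
where E is the sum of the penalties and minor-slot overflows of the track's steps. Since $k_{i+1}=k_i-\delta_i+\xi_i$ and $w_i\le k_i+\rho a$,
$$w_i+\sum_{l<i}\delta_l\ \le\ k_1+\rho a+\sum_{l<i}\xi_l .$$
The track starts on a minor slot of length at least $k_1$. By (14), the overflow of that slot is at most
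$$2\rho a+\sum_{\text{its segments}}\frac{S^2}{\rho a}+E.$$

Unrolling this recursion, the hosts grow in total by at most
$$\sum_{\text{tracks}}2\rho a+\sum_{\text{segments}}\frac{S^2}{\rho a}+\sum\text{penalties}.$$
The last two sums are $O(\varepsilon T)$. For the first, charge each track to the minor slot on which it starts. The minor slots of an accepted job or split receive at most twice its term $\rho\delta$ in Φ. The slots of a host receive $O(\varepsilon)$ times its length. So the first sum is also $O(\varepsilon T)$.

Finally, multiply all coordinates by $1+\varepsilon$. Suppose job c lies anywhere inside a slot of a job or host o. Then c comes no earlier than the release of that slot. Hence $c>o$, and $p_o(c)$ is at most either $(1+\varepsilon)$ times the slot's original offset or the penalty of o. After scaling, the offset of c is at least $p_o(c)$.

We have obtained a packing with overhead $O(\varepsilon T)$. This proves Proposition 4(1).

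### 4.7 Sampling

For Proposition 4(2), start with the solution of Lemma 5. Keep the distributions of the kept jobs and hosts, and make the other job and host steps idle. Multiply all $y_k$, and the probabilities of all active split options, by π.

Constraints (L2) and (L3) still hold. Each constraint (L1) holds in expectation over the sample.

Fix k and t. Let $b_o$ be the expected net contribution of job or host o to that constraint, if it is kept. By (8), $|b_o|=O(1/\rho)$. By (8) and (L3), $\sum_o|b_o|=O(m\rho^{-4})$. Hence $\sum_ob_o^2=O(m\rho^{-5})$. By Hoeffding's inequality, the constraint fails by more than H with probability at most
$$\exp\big(-\Omega(\rho^{13}m)\big)=\exp\big(-\Omega(m^{0.87})\big).$$

Every scale in use has $m\ge\varepsilon^{-100}\log^2(nT)$, and there are $\mathrm{poly}(nT)$ constraints. So with probability at least $1-\varepsilon$, adding H to every $y_k$ restores feasibility. By (1), we still have $Y=O(\varepsilon T)$. Rounding this solution completes the proof of Proposition 4. ∎

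## 5. Proofs of the theorems

### 5.1 Completing a partial schedule

**Lemma 7.** Let σ be an integral schedule of a set A of jobs, and suppose every job outside A has $P_j\le\varepsilon^{102}T$. Let $T'\le3T/2$ be an integer. Suppose σ extends to an integral schedule of all jobs in $[0,T']$ in which, for every $j\notin A$, no job of A starts in $[s_j,s_j+P_j)$. Given σ and $T'$, one can find a schedule of makespan $T'+O(\varepsilon T)$ in time $\mathrm{poly}(n,T)$.

*Proof.* Put $Q=\lfloor\varepsilon^{102}T\rfloor$. We may assume $Q\ge1$, since otherwise A contains all jobs.

At each multiple of $Q/\varepsilon$ in $(0,T')$, insert Q units of time, delaying the jobs that start there or later. The length becomes at most $(1+\varepsilon)T'$. Cut the timeline at the right end of each insertion and at the start of each job of A.

The resulting intervals have length at most $Q/\varepsilon+Q\le\varepsilon^{100}T/2$. Make the interval beginning at v a host with profile
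$$h(j)=\max\big(\{0\}\cup\{s_i+p_i(j)-v:\ i\in A,\ s_i\le v\}\big).$$
The assumed extension gives a packing of the jobs outside A into these hosts. So Proposition 4(1) applies.

Concatenate the lengthened hosts, start each job of A at the left end of its host, and append the new free hosts. Distances between left ends of hosts have not decreased. The profiles therefore prevent conflicts with jobs of A to the left. Each packed job ends within its host, which prevents conflicts with everything in later hosts. ∎

**Proof of Theorem 2(a).** Guess $T=\max(\mathrm{OPT},\ \varepsilon^{-102}\max_jP_j)$. Apply Lemma 7 with $A=\emptyset$ and $T'=T$. ∎

**Proof of Theorem 1.** Guess $T=\mathrm{OPT}$ and put $\eta=\varepsilon^{107}$. Call a job *large* if $P_j\ge\eta T$, and let N be the number of large jobs.

In a triangle instance, large jobs start at least $\eta T$ apart, so $N\le1/\eta$. In general the same holds within each criticality level, so $N\le L/\eta$.

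By Lemma 3 there is a normal nesting of length $(1+O(\varepsilon))T$. Let A be the set of jobs whose width exceeds $\varepsilon^{102}T$. By normality, all of them are large. No block of a job outside A contains a job of A, so the hypothesis of Lemma 7 holds.

If A is nonempty, insert at most $\varepsilon T$ idle time so that all starts of A become multiples of $\max(1,\lfloor\varepsilon T/N\rfloor)$. The hypothesis still holds.

It remains to guess A and its schedule. The set of start times is a subset of $O(N/\varepsilon)$ grid points. To obtain the order of the jobs, divide $[0,2T)$ into cells of length $\eta T$. For each large job, guess either that it is outside A or the cell in which it starts. Within a cell the jobs appear in index order, because a job $j<i$ to the right of i must be at distance at least $P_i\ge\eta T$.

There are $2^{N\cdot\mathrm{poly}(1/\varepsilon)}$ guesses. Apply Lemma 7 to each. ∎

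### 5.2 A dynamic program for large jobs

A *placeholder of type* $(\ell,t)$ is a childless block of width ℓ. It may be a root, or a child of a job $j<t$ at offset at least $p_j(t)$. It can be filled with any nesting of length at most ℓ whose jobs have indices at least t.

**Lemma 8.** Consider jobs with $P_j\ge T/K$, together with at most n placeholders of τ types. If they have an integral nesting of length at most $2T$, a shortest one can be found in time $(nT)^{O(K+\tau)}$.

*Proof.* Choose the roots and their widths, and then process the jobs in index order. Call an unprocessed job *pending* if it is a root or its parent has been processed. Pending blocks are disjoint, so there are at most 2K of them.

The state records the pending jobs, their widths, and the number of placeholders of each type used so far. When job j is processed, it must be pending. We choose its children: at most 2K later jobs that are not pending, with their widths, and a number of placeholders of each type.

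Each child has a lower bound on its offset. To test whether the children fit in the block of j, place them as far left as possible in increasing order of these bounds. At the end all placeholders must have been used. There are $(nT)^{O(K+\tau)}$ states and transitions. ∎

**Proof of Theorem 2(b).** Guess $T=\mathrm{OPT}$. Schedule the jobs with $P_j>\varepsilon^{102}T$ optimally, using Lemma 8 without placeholders. Schedule the others by Lemma 7 with $A=\emptyset$. Concatenating the two schedules gives makespan $(2+O(\varepsilon))T$. ∎

### 5.3 Proof of Theorem 2(c)

Guess $T=\mathrm{OPT}$ and put $R=1/\varepsilon$. Define thresholds
$$q_0=\frac{\varepsilon^{200}T}{2\log^2(nT)},\qquad q_{r+1}=\tfrac18\varepsilon^2\rho(q_r)^2q_r\quad(0\le r\le R).$$
For fixed ε, $T/q_R$ is polylogarithmic in n. In any normal nesting,
$$w_j\ge q_r\ \Longrightarrow\ P_j>q_{r+1}.\tag{15}$$

The algorithm gives each job an independent uniform colour $r(j)\in\{1,\dots,R\}$. Put
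$$A=\{j:P_j>q_{r(j)}\},\qquad D=\{j:q_{r(j)+1}<P_j\le q_{r(j)}\}.$$

**Claim.** With probability at least 1/2, there is an integral nesting of length $(1+O(\varepsilon))T$ in which every ancestor of a job of A belongs to A.

*Proof.* Take a normal nesting of length $(1+O(\varepsilon))T$. Regard each maximal block of width at most $q_0$ as a host. Its profile is ∞ on indices smaller than that of its root, and 0 on the others. By (15), all jobs outside these hosts belong to A.

Colour the hosts independently and uniformly as well. For each colour, apply Proposition 4(2) with $\pi=1/R$ and with $\varepsilon^2$ in place of ε. With probability at least $1-\varepsilon$, the jobs in the hosts can be repacked so that each host contains only one colour. The total overhead is $R\cdot O(\varepsilon^2T)=O(\varepsilon T)$.

Each job lies in D independently, with probability either $1/R$ or 0. So D is contained in a sample of rate $1/R$. Apply Proposition 4(2) again, with an independent sample of fresh copies of the hosts. By Markov's inequality, these copies have total length at most $20\varepsilon T$ with probability at least 0.9. Hence, with probability at least $0.9-\varepsilon$, the set D has a schedule of length $O(\varepsilon T)$.

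Suppose both events occur. Remove D from the hosts and schedule it separately at the end. Apply Lemma 3 inside each single-colour host. Put the lengthened hosts back, enlarging their ancestors as needed, and append the new free hosts.

A job of colour r outside $A\cup D$ has $P_j\le q_{r+1}$. By (15), its width is less than $q_r$. Its block contains only jobs of colour r, and therefore no job of A. ∎

Take such a nesting, and consider the maximal blocks of jobs outside A. Round their widths up to numbers of the form $\lfloor(1+\varepsilon)^i\rfloor$. This costs $O(\varepsilon T)$.

Consider a width ℓ shared by N of these blocks. If $N<1/\varepsilon$, give each block the type $(\ell,t)$, where t is its root index. Otherwise, sort the blocks by root index and form consecutive groups of size $\lfloor\varepsilon N\rfloor$, the last possibly smaller. Then proceed as follows.

- Move the first group to the end of the schedule, with type $(\ell,1)$.
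- Move each later group into the places of the preceding group. Give its blocks the type $(\ell,t)$, where t is the largest root index in that preceding group.

This costs another $O(\varepsilon T)$. The blocks are now valid placeholders of $O(\varepsilon^{-2}\log T)$ types.

The algorithm guesses these types and their multiplicities. It applies Lemma 8, with $K=T/q_R$, to the placeholders and the jobs of A. For the correct guess it finds a nesting of length $(1+O(\varepsilon))T$.

The placeholders of this nesting can be filled with all jobs outside A, and those jobs have $P_j\le q_1\le\varepsilon^{102}T$. So the schedule found for A satisfies the hypothesis of Lemma 7. That lemma produces a full schedule of makespan $(1+O(\varepsilon))T$.

The running time is $(nT)^{O(T/q_R+\varepsilon^{-2}\log T)}$, which is quasi-polynomial for fixed ε. ∎
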